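\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Pe}{Pe}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\Xn}{X_{n,\lambda}}
\newcommand{\Xm}{X_{n,\mu}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\bV}{\overline{V}}
\newcommand{\bH}{\overline{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
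\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\begin{document}

\title[Classification of periodic isospectral spaces]{Classification of the spaces of isospectral periodic tridiagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Xn$ be the space of Hermitian periodic tridiagonal $n\times n$-matrices with a simple spectrum $\lambda$. Ayzenberg found its orbit space, Betti numbers, and fundamental group; they depend on $\lambda$ through two integers. We determine the space itself and its real cohomology ring, and we classify all these spaces. The complete invariant is a two-coloured graph, read off from the critical values of the characteristic polynomial. Two spaces have equivalent graphs if and only if they are equivariantly homeomorphic, and if and only if their cohomology rings are isomorphic. For every $n\geqslant5$ the generic spectra give exactly two manifolds up to equivariant diffeomorphism, and these two are not homotopy equivalent. The main tool is a periodic version of the Bloch--Flaschka--Ratiu theorem: Zak phases are global coordinates on the level sets of the periodic Toda lattice.
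\end{abstract}

\maketitle

\section{Introduction}

A simple graph $\Gamma$ on $[n]=\{1,\ldots,n\}$ prescribes a pattern for Hermitian matrices: an off-diagonal entry may be nonzero only if it sits on an edge. The matrices of this pattern with a fixed simple spectrum $\lambda=(\lambda_1<\cdots<\lambda_n)$ form a compact space $M_{\Gamma,\lambda}$, on which diagonal unitary matrices act by conjugation. For generic $\lambda$ it is a smooth manifold.

In the classical examples the spectrum plays no role. The complete graph gives the flag variety, and the path gives the Hermitian Tomei manifold \cite{Tomei,BFR}. Indifference graphs \cite{ABhess} and stars \cite{ABarrow} also give one smooth manifold each. Ayzenberg and Buchstaber asked in \cite{ABhess,ABarrow} whether $M_{\Gamma,\lambda}$ is always smooth, with smooth type independent of $\lambda$.

This paper is about the cycle on $n\geqslant3$ vertices. Its matrices are
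\[
L=L(a,b)=\begin{pmatrix}
a_1&b_1&&\overline b_n\\
\overline b_1&a_2&\ddots&\\
&\ddots&\ddots&b_{n-1}\\
b_n&&\overline b_{n-1}&a_n
\end{pmatrix},\qquad a_i\in\Ro,\quad b_i\in\Co,
\]
and the isospectral space is denoted by $\Xn$. Ayzenberg \cite{Ay} studied it in terms of two numbers $n_+,n_-$, which count the lowest local maxima and the highest local minima of $F(x)=\prod(x-\lambda_k)$. He showed that $\Xn$ is a manifold only when $n_+=n_-=1$, so the first half of the question has a negative answer. He also computed the orbit space, which is $S^4\times T^{n-3}$ in the manifold case, the Betti numbers, and the fundamental group. All these depend only on $n,n_+,n_-$. The later papers \cite{ABcluster,AS} treat the face posets and equivariant formality of $M_{\Gamma,\lambda}$ for general graphs. To our knowledge the topological type of $\Xn$ has not been determined.

We find this type for every simple spectrum. It depends on the positions of the extremal critical points of $F$, and not only on their number. Join $k$ to $k+1$ if the critical point between $\lambda_k$ and $\lambda_{k+1}$ is a lowest maximum or a highest minimum, and colour the edge accordingly. We call the result the \emph{gap graph}. Theorem \ref{thmModel} presents $\Xn$ as an explicit quotient of $[0,1]\times T^{2n-1}$ built from this graph. Theorem \ref{thmMain}, the main result, says that the gap graph is a complete invariant, for equivariant homeomorphism and for isomorphism of cohomology rings alike. The number of different spaces therefore grows faster than any power of $n$.

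For manifolds the classification also holds in the smooth category, see Theorem \ref{thmSmooth}. For each $n\geqslant5$ there are exactly two manifolds, and they are not homotopy equivalent. So the second half of the question has a negative answer too, even for generic spectra. Multiple eigenvalues add no further manifolds for $n\geqslant4$, apart from a point (Proposition \ref{propMultiple}). We do not classify the singular spaces with multiple eigenvalues; for the path graph such spaces are studied in \cite{MT}.

Two pieces of $\Xn$ were described in \cite{Ay}. Near the locus $b_1\cdots b_n=0$ the space is governed by a tiling of a torus by $n$ permutohedra. Away from this locus it is a family of Liouville tori, in which some circles collapse. What has to be found is the position of the collapsing circles with respect to the tiling. In Section \ref{secZak} we prove that the Zak phases \cite{Zak} of the spectral bands identify all the Liouville tori, including the tiled one, with one standard torus. The collapsing circles become the directions of simple roots. On the tiled torus our map reduces to the one used by Bloch, Flaschka, and Ratiu \cite{BFR}. For other coordinates on the periodic Toda lattice see \cite{VanM,KK,HK}, for its singularities see \cite{FR}, and for Zak phases of periodic Jacobi operators see \cite{AT}.

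Section \ref{secGaps} collects the spectral theory that we need, and Section \ref{secResults} contains the statements. The cohomology ring is described in Section \ref{secRing}. In Section \ref{secRigid} we recover the gap graph from it. Smooth structures are treated in Section \ref{secSmooth}.

\section{Torus action and spectral gaps}\label{secGaps}

\begin{con}
Let $\Pa=\Ro^n\times\Ro_{\geqslant0}^n$. For $p=(a,c)\in\Pa$ and $t\in T^n$ let $L(p,t)$ be the matrix $L(a,b)$ with $b_i=t_i\sqrt{c_i}$. Put
\[
\beta=\sqrt{c_1\cdots c_n},\qquad w=t_1\cdots t_n,\qquad B=b_1\cdots b_n=\beta w.
\]
Conjugation by diagonal unitary matrices amounts to multiplying $t$ by elements of the torus $T=\{w=1\}\subset T^n$. The word ``equivariant'' refers to $T$. Expanding the determinant gives
\begin{equation}\label{eqDet}
\det(x-L(p,t))=P_p(x)-2\re B,
\end{equation}
where $P_p$ is monic and depends polynomially on $p$.

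Let $P$ be a monic polynomial with $n$ simple real roots and critical points $\nu_1<\cdots<\nu_{n-1}$. Put $h_k(P)=(-1)^{n-k}P(\nu_k)>0$. Let $\Pa'\subset\Pa$ be the open set where $P_p$ has simple roots. The polynomial \eqref{eqDet} has real roots for all $t$. Hence $\Pa'$ contains the set $\{\beta>0\}$, and on $\Pa'$ we have
\[
g_k(p):=h_k(P_p)-2\beta\geqslant0.
\]
The $k$-th \emph{gap} is called \emph{open} if $g_k(p)>0$, and \emph{closed} otherwise. It is open exactly when the $k$-th and $(k+1)$-st eigenvalues of $L(p,t)$ differ for every $t$.
\end{con}

We use two known results.

\begin{prop}[Davis \cite{Davis}]\label{propDavis}
The sum of the roots and the numbers $h_1,\ldots,h_{n-1}$ give a bijection from the set of monic polynomials with $n$ simple real roots onto $\Ro\times\Ro_{>0}^{n-1}$.
\end{prop}

This bijection is a diffeomorphism. Indeed, the variation of $h_k$ is $\pm\dot P(\nu_k)$, and a nonzero polynomial of degree at most $n-2$ cannot vanish at all the $\nu_k$.

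\begin{prop}[{Korotyaev--Kutsenko \cite[Thm.~1.1]{KK}}]\label{propKK}
There are functions $y_1,\ldots,y_{n-1}$ such that $|y_k|^2=g_k$ and
\[
\Bigl(\sum a_i,\ \beta,\ y_1,\ldots,y_{n-1}\Bigr)\colon\{p\in\Pa\mid\beta>0\}\to\Ro\times\Ro_{>0}\times\Co^{n-1}
\]
is a diffeomorphism.
\end{prop}

In \cite{KK} the normalization is $\sum a_i=0$, $\beta=1$, and the coordinates $z_k\in\Ro^2$ satisfy $2\cosh|z_k|=h_k(P_p)$. To get the form above, shift and rescale the matrix and put $y_k=2\sqrt\beta\,\sinh(|z_k|/2)\,z_k/|z_k|$.

Let $\Iso(P,\beta)\subset\Pa$ be the set of points with given $P_p=P$ and given $\beta$. These are the level sets of the periodic Toda lattice. For $0<2\beta\leqslant\min_kh_k(P)$ the two propositions identify $\Iso(P,\beta)$ with the torus $\{|y_k|^2=h_k(P)-2\beta\}$; that it is a torus goes back to van Moerbeke \cite{VanM}.

From now on $F=\prod(x-\lambda_k)$ and $h_k=h_k(F)$. A matrix lies in $\Xn$ if and only if $P_p=F+2\re B$. For $B\neq0$ this means
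\begin{equation}\label{eqX}
\sum a_i=\sum\lambda_k,\qquad |y_k|^2=h_k-2|B|+2(-1)^{n-k}\re B,\quad k=1,\ldots,n-1.
\end{equation}

\begin{defin}
Let $M$ be the least of the $h_k$ with $n-k$ even, and $m$ the least of the $h_k$ with $n-k$ odd. Let $J_+$ and $J_-$ be the sets of indices at which these two minima are attained. Put $n_\pm=|J_\pm|$ and $J=J_+\sqcup J_-$.

The \emph{gap graph} $G_\lambda$ has the vertex set $[n]$ and an edge $\{k,k+1\}$ of colour $\pm$ for each $k\in J_\pm$. Two gap graphs are \emph{equivalent} if there is a graph isomorphism between them which either preserves the colours of all edges or changes the colours of all edges.
\end{defin}

The components of $G_\lambda$ are paths with alternating colours; their vertex sets will be called \emph{blocks}. By Proposition \ref{propDavis}, any two nonempty sets $J_\pm$ of the right parities occur.

\begin{lem}\label{lemRegular}
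(1) Let $p\in\Pa'$ and $\beta(p)=0$. Then the restriction of $p\mapsto P_p$ to the open face of $\Pa$ containing $p$ is a submersion at $p$.

(2) If $n_+=n_-=1$, then $F$ is a regular value of the map $L\mapsto\det(x-L)$.
\end{lem}

\begin{proof}
On such a face the matrix is a direct sum of Jacobi matrices with nonzero off-diagonal entries. The eigenvalues of a Jacobi matrix are part of a coordinate system \cite{Moser}. This proves (1), and also (2) at the points with $B=0$.

For $B\neq0$ we check that the equations \eqref{eqX} are independent. An equation with $y_k\neq0$ has a variable of its own. At most two equations have $y_k=0$, and their differentials are proportional to $d(|B|-\re B)$ and $d(|B|+\re B)$. Each of these is nonzero where the function is positive, and they are independent where both functions are positive.
\end{proof}

\section{The topological type of the isospectral space}\label{secResults}

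\begin{con}\label{conTiling}
Consider the torus
\[
\T=\Bigl\{\xi\in(\Ro/n\Zo)^n\Bigm|\sum\xi_k=\tfrac{n(n+1)}2\Bigr\}
\]
with the coordinates $\omega_k=\xi_1+\cdots+\xi_k$, $k=1,\ldots,n-1$. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\Ro^n$, let $\one_S=\sum_{k\in S}\epsilon_k$, and $\one=\one_{[n]}$. For $C\subset[n-1]$ let $\T_C$ be the torus of translations of $\T$ along the vectors $\epsilon_k-\epsilon_{k+1}$, $k\in C$. The functions $\omega_k$, $k\notin C$, are coordinates on $\T/\T_C$. We write $\T_\pm$ for $\T_{J_\pm}$.

Let $\Pe$ be the permutohedron, the convex hull of the permutations of $(1,\ldots,n)$. For $i\in[n]$ the polytope $\Pe+i\one$ embeds in $\T$; denote its image by $\PT_i$. These $n$ tiles form the \emph{wonderful cell decomposition} of \cite[Sec.~5]{Ay}. It is dual to a simplicial cell decomposition of $\T$ with $n$ vertices. The group $S_n$ permutes the $\xi_k$ and maps each tile to itself.
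\end{con}

\begin{con}\label{conModel}
Let $Z=[0,1]\times\T\times T^n$, with points $(s,\xi,t)$. Define $X(J_+,J_-)$ as the quotient of $Z$ by the following identifications.
\begin{enumerate}
\item[(a)] If $s=0$ and $\xi\in\PT_i$, forget the coordinate $t_i$.
\item[(b)] If $s=1$, take $\xi$ modulo $\T_+$ when $\re w<0$, modulo $\T_-$ when $\re w>0$, and modulo $\T_J$ when $\re w=0$.
\end{enumerate}
The torus $T$ acts on the last factor.
\end{con}

\begin{thm}\label{thmModel}
For every simple spectrum, $\Xn$ is equivariantly homeomorphic to $X(J_+,J_-)$.
\end{thm}

\begin{thm}\label{thmMain}
For simple spectra $\lambda$ and $\mu$ the following conditions are equivalent.
\begin{enumerate}
\item The gap graphs $G_\lambda$ and $G_\mu$ are equivalent.
\item $\Xn$ and $\Xm$ are equivariantly homeomorphic.
\item $\Xn$ and $\Xm$ are homotopy equivalent.
\item The graded algebras $H^*(\Xn;\Ro)$ and $H^*(\Xm;\Ro)$ are isomorphic.
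\end{enumerate}
\end{thm}

\begin{thm}\label{thmSmooth}
Suppose that $n_+=n_-=1$ for both spectra. Then the conditions of Theorem \ref{thmMain} hold if and only if $\Xn$ and $\Xm$ are equivariantly diffeomorphic.
\end{thm}

The implication (1)$\Rightarrow$(2) follows from Theorem \ref{thmModel}. An isomorphism $\sigma\in S_n$ of gap graphs preserves the tiles, and it takes the tori $\T_\pm$ of one graph to those of the other. If it preserves the colours, then $(s,\xi,t)\mapsto(s,\sigma\xi,t)$ induces the required homeomorphism. If it changes them, we also replace $t_n$ by $-t_n$. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. The remaining proofs occupy Sections \ref{secZak}--\ref{secSmooth}. First we list some consequences.

\begin{cor}\label{corTwo}
For $n\geqslant5$ the manifolds $\Xn$ with simple spectrum form exactly two diffeomorphism classes, according to whether the two edges of $G_\lambda$ are adjacent or disjoint. Each class occurs on an open set of spectra, and the two are not homotopy equivalent. For $n=3,4$ there is one class.
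\end{cor}

\begin{proof}
By \cite[Sec.~3]{Ay} and Lemma \ref{lemRegular}, the space is a manifold exactly when $n_+=n_-=1$. The indices of the two edges have opposite parities, so the edges can be disjoint exactly when $n\geqslant5$. Apply Proposition \ref{propDavis} and the theorems.
\end{proof}

\begin{ex}
For $\lambda=(-2,-1,0,1,2)$ we have $h_2=h_3<2$ and $h_1=h_4>3$, so $J=\{2,3\}$. For $\mu=(-4,-3,0,3,4)$ we have $h_1=h_4\leqslant49$ and $h_2=h_3\geqslant120$, so $J=\{1,4\}$. By \cite{Ay}, the smooth $10$-manifolds $X_{5,\lambda}$ and $X_{5,\mu}$ have the same orbit space, fundamental group, and Betti numbers. They are not homotopy equivalent.
\end{ex}

\begin{ex}
For $n=3,4,5,6$ there are $1,2,5,8$ homeomorphism types. In general, every partition of $n$ with a part of size at least $3$ is the list of block sizes of some gap graph. So there are at least $p(n)-\lfloor n/2\rfloor-1$ types, where $p(n)$ is the number of partitions.
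\end{ex}

\begin{cor}
Let $\Gamma$ contain an induced cycle of length $l\geqslant5$. Then the equivariant homotopy type of the manifold $M_{\Gamma,\lambda}$ depends on the generic spectrum $\lambda$.
\end{cor}

\begin{proof}
Consider the subtorus of diagonal matrices equal to $1$ at the vertices of the cycle. Its fixed set is a disjoint union of copies of the spaces $X_{l,\lambda'}$, where $\lambda'$ runs over the $l$-element subsets of $\lambda$. Suppose that $\lambda_1>0$ and all ratios $\lambda_{k+1}/\lambda_k$ are large. For each $\lambda'$ the number $h_k$ is then comparable to $(\lambda'_{k+1})^{k+1}\lambda'_{k+2}\cdots\lambda'_l$, so it increases with $k$. Hence all the components are of the adjacent type. On another open set of spectra, some component is of the disjoint type.
\end{proof}

\begin{prop}\label{propMultiple}
Let $n\geqslant4$, and let $\lambda$ be a spectrum with a repeated value $x$ and another value $x'$. Then $\Xn$ is not a homology manifold.
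\end{prop}

\begin{proof}
The components of the fixed set of a torus acting on a cohomology manifold are cohomology manifolds \cite[Ch.~V]{Borel}. For the torus of matrices $\diag(1,1,1,*,\ldots,*)$, one component is the space of tridiagonal $3\times3$-matrices with spectrum $(x,x,x')$. Such a matrix has $b_1b_2=0$. So this space is a wedge of two $2$-spheres.
\end{proof}

\section{Zak phases and the permutohedral tiling}\label{secZak}

In this section we prove Theorem \ref{thmModel}.

\begin{con}
For $L=L(a,b)$ and $\phi\in\Ro$ put $L_\phi=L(a,e^{\ii\phi}b)$. Then $L_{\phi+2\pi/n}=D^{-1}L_\phi D$, where $D=\diag(e^{2\pi\ii j/n})_{j\in[n]}$. Suppose that the $k$-th gap is open, and let $\Pi_k(\phi)$ be the spectral projection of $L_\phi$ for the $k$ lowest eigenvalues. Choose a smooth family of unit vectors $\psi(\phi)$ spanning the lines $\Lambda^k(\operatorname{im}\Pi_k(\phi))\subset\Lambda^k\Co^n$, with $\psi(\phi+2\pi/n)=D^{-1}\psi(\phi)$. Put
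\[
\omega_k=\frac{\ii}{2\pi}\int_0^{2\pi}\psi^*\psi'\,d\phi\ \in\ \Ro/n\Zo.
\]
Another choice multiplies $\psi$ by a $2\pi/n$-periodic phase, which changes this number by a multiple of $n$.

The function $\omega_k$ is smooth in $(a,b)$. It is invariant under $T$ and under $L\mapsto L_\phi$, hence under $T^n$. By Whitney's theorem on even functions, it is a smooth function on $\{p\in\Pa'\mid g_k(p)>0\}$. Where all gaps are open, the $\omega_k$ are the coordinates of a point $\xi(p)\in\T$. Up to scale, $\xi_k$ is the Zak phase, or Wannier centre, of the $k$-th band \cite{Zak}.
\end{con}

Let $Q^0=\Iso(F,0)$ and $Q_i=Q^0\cap\{c_i=0\}$. By Lemma \ref{lemRegular}, $Q_i$ is a manifold with corners whose facets are defined by the functions $c_j$, $j\neq i$. That $Q^0$ is the tiled torus was proved in \cite[Sec.~5]{Ay}. We need to know that the particular map $\xi$ gives such an identification. The first part of the proof is a version of the argument in \cite{BFR}.

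\begin{lem}\label{lemZero}
The map $\xi\colon Q^0\to\T$ is a homeomorphism. It restricts to diffeomorphisms $Q_i\to\PT_i$ of manifolds with corners.
\end{lem}

\begin{proof}
Let $N_i$ be the diagonal matrix whose $j$-th entry is the representative of $j\bmod n$ in $\{i+1,\ldots,i+n\}$. If $c_i=0$, then $L_\phi=e^{-\ii\phi N_i}Le^{\ii\phi N_i}$, and we can take $\psi(\phi)=e^{-\ii\phi N_i}\psi(0)$. This gives $\omega_k=\tr(N_i\Pi_k)$, that is,
\[
\xi_k=v_k^*N_iv_k,
\]
where $v_k$ is a unit eigenvector for $\lambda_k$. By a cyclic shift, it is enough to study $Q_n$ and the matrix $N_0=\diag(1,\ldots,n)$.

The interior of $Q_n$ is parametrized by $u\in\Ro^n/\Ro\one$, where $|v_k(1)|^2$ is proportional to $e^{u_k}$ \cite{Moser}. The span of $\epsilon_1,\ldots,\epsilon_j$ is the span of $\epsilon_1,L\epsilon_1,\ldots,L^{j-1}\epsilon_1$. Hence the Cauchy--Binet formula gives
\[
\sum_{i\leqslant j}|v_k(i)|^2=\frac{\dd\log\tau_j}{\dd u_k},\qquad
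\tau_j=\sum_{|S|=j}\ \prod_{l\in S}e^{u_l}\prod_{\substack{l,l'\in S\\ l<l'}}(\lambda_l-\lambda_{l'})^2.
\]
Therefore $\xi=(n+1)\one-\nabla\log(\tau_1\cdots\tau_n)$. The gradient of the logarithm of an exponential sum with positive coefficients is a diffeomorphism onto the relative interior of its Newton polytope \cite[Sec.~4.2]{Fulton}. Here this polytope is $\Pe=(n+1)\one-\Pe$. Applying the same fact to the diagonal blocks of a reducible matrix, we see that $\xi$ maps the open faces of $Q_n$ diffeomorphically onto the open faces of $\Pe$.

Consider the facet on which $c_j=0$ and the first block has the eigenvalues indexed by $S$, $|S|=j$. Let $\Pi_S$ be the spectral projection for these eigenvalues, and $\Pi^0$ the projection onto the first $j$ coordinates. In the Hilbert--Schmidt norm,
\[
\sum_{k\in S}\xi_k-\binom{j+1}2=\tr\bigl((N_0-j)(\Pi_S-\Pi^0)\bigr)\geqslant\sum_{i>j}(\Pi_S)_{ii}=\tfrac12\|\Pi_S-\Pi^0\|^2,
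\]
while $2c_j=\|[L,\Pi^0]\|^2=\|[L,\Pi^0-\Pi_S]\|^2$. So near this facet the function defining the corresponding facet of $\Pe$ pulls back to a positive multiple of $c_j$. Thus $Q_n\to\Pe$ is a diffeomorphism.

The tiles cover $\T$, so it remains to prove injectivity. Let $i<j$, and let $x\in\Pe+i\one$ and $x'\in\Pe+j\one$ represent the same point of $\T$. The coordinates of $x'-x$ lie in $(-n,2n)$, so
\begin{equation}\label{eqLifts}
x'=x+n\one_S,\qquad |S|=j-i.
\end{equation}
The inequalities defining the first polytope give $\sum_{k\in S}x_k\geqslant(i+1)+\cdots+j$. Those defining the second give the opposite inequality. So $x$ lies on the facet of $\Pe+i\one$ labelled by $S$, and its preimage in $Q_i$ has $c_j=0$. This preimage belongs to $Q_j$, where $\xi$ is injective.
\end{proof}

The proof also shows that $\PT_i\cap\PT_j$ is the disjoint union of the facets $\mathcal F_S$, $|S|=j-i$, on which \eqref{eqLifts} holds.

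\begin{thm}\label{thmZak}
Let $P$ be monic with $n$ simple real roots, let $0\leqslant2\beta\leqslant\min_kh_k(P)$, and let $C=\{k\mid h_k(P)=2\beta\}$. Then
\[
(\omega_k)_{k\notin C}\colon\Iso(P,\beta)\to\T/\T_C
\]
is a homeomorphism. For $\beta>0$ it is a diffeomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{lemZero} we may assume that $\beta>0$. We first show that the map is a covering. We use higher Toda flows, written in the usual Lax form (compare \cite{vMM}).

Let $L=L(p,1)$. Take real numbers $\eta_k$, $k\notin C$, and put
\[
\Pi(\phi)=\sum_{k\notin C}\eta_k\Pi_k(\phi)=\sum_{r\in\Zo}\Pi^{(r)}e^{\ii r\phi},\qquad
K(\phi)=\sum_{r\in\Zo}\sgn(r)\,\Pi^{(r)}e^{\ii r\phi}.
\]
The matrix $K$ is skew-Hermitian. Since $\overline{L_\phi}=L_{-\phi}$, the coefficients $\Pi^{(r)}$ are real. Since $\Pi(\phi+2\pi/n)=D^{-1}\Pi(\phi)D$, the coefficient $\Pi^{(r)}$ is supported at the positions $(j,j+r)$, taken modulo $n$.

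We have $[K,L_\phi]=[K+\Pi,L_\phi]=[K-\Pi,L_\phi]$, so this commutator contains only the Fourier modes $-1,0,1$. Therefore $\dot L_\phi=[K,L_\phi]$ defines a vector field on a neighbourhood of $\Iso(P,\beta)$ in $\Pa$. The mode $1$ gives $\dot b_j=(\Pi^{(0)}_{j+1,j+1}-\Pi^{(0)}_{jj})b_j$. So the flow preserves $\beta$ as well as the spectrum, and it is tangent to $\Iso(P,\beta)$.

Along the flow we can take $\dot\psi=K\psi$, with $K$ acting on $\Lambda^k\Co^n$ as a derivation. The derivative of $\psi^*\psi'$ is then $\psi^*K'\psi=\tr(K'\Pi_k)$. Hence
\[
\sum_{k\notin C}\eta_k\dot\omega_k=\frac{\ii}{2\pi}\int_0^{2\pi}\tr(K'\Pi)\,d\phi=-\sum_{r\in\Zo}|r|\,\|\Pi^{(r)}\|^2.
\]
If this vanishes, $\Pi$ is a constant diagonal matrix commuting with $L$. All $b_j$ are nonzero, so $\Pi$ is scalar. It kills the top eigenvector, hence $\Pi=0$ and $\eta=0$. Thus the linear map $\eta\mapsto\dot\omega$ is invertible. So our map is a submersion between tori of equal dimension, and hence a covering.

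By Proposition \ref{propKK}, $\arg y_k$ is a homotopy equivalence from $\{\beta>0,\ y_k\neq0\}$ to a circle. The function $\omega_k$ is defined on all of this set, so it is homotopic to $d_k\frac n{2\pi}\arg y_k$ for some integer $d_k$. The covering therefore has $\prod_{k\notin C}|d_k|$ sheets.

To find the $d_k$, take $0<2\eps<\min_k h_k$ and consider
\begin{equation}\label{eqW}
W=\{p\in\Pa\mid P_p=F,\ \beta\leqslant\eps\}.
\end{equation}
This set is compact, since $P_p$ determines $\tr L^2$. By Lemma \ref{lemRegular} and Proposition \ref{propKK} it is a regular level set, hence an orientable manifold with corners. Its boundary is $Q^0\sqcup\Iso(F,\eps)$. The map $\xi$ is defined on $W$ and has degree $\pm1$ on $Q^0$. So it has degree $\pm1$ on $\Iso(F,\eps)$, and every $d_k$ is $\pm1$.
\end{proof}

Replacing some $y_k$ by their conjugates, we assume from now on that all $d_k=1$. So a turn of $y_k$ around zero moves $\xi_k$ forward and $\xi_{k+1}$ backward by one period. This is the effect known in physics as the Thouless pump \cite{Thouless}.

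\begin{proof}[Proof of Theorem \ref{thmModel}]
Let $\widehat X=\{(p,t)\mid L(p,t)\in\Xn\}$. As in \cite[Sec.~3]{Ay}, the right sides of \eqref{eqX} are nonnegative exactly when
\[
\beta\leqslant R(w):=\frac12\min\left(\frac M{1-\re w},\frac m{1+\re w}\right).
\]
Put $s=\beta/R(w)$ and $w_0=(m-M)/(m+M)$. On $\widehat X$ each $g_k$ is a continuous function of $(s,t)$. All gaps are open for $s<1$. For $s=1$ the set of closed gaps is $J_+$, $J_-$, or $J$, according to whether $\re w$ is less than, greater than, or equal to $w_0$.

Let $\widehat Z$ be the quotient of $Z$ by rule (b), with the threshold $0$ replaced by $w_0$. The fibre of $\widehat X$ over $(s,t)$ is $\Iso(F+2\re B,\beta)$. So Theorem \ref{thmZak} gives a bijection $\widehat X\to\widehat Z$. The functions $s$, $t$, and $g_ke^{2\pi\ii\omega_k/n}$ are continuous on both compact spaces and separate their points. Hence the bijection is a homeomorphism.

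The space $\Xn$ is obtained from $\widehat X$ by forgetting $t_i$ where $c_i=0$. By Lemma \ref{lemZero} this is rule (a). Finally, choose an isotopy $\varrho_s$ of the circle such that $\varrho_0$ is the identity and $\varrho_1$ maps $\{\re w\leqslant w_0\}$ onto $\{\re w\leqslant0\}$. Multiplying $t_n$ by $\varrho_s(w)/w$ is an equivariant homeomorphism of $Z$ which moves the threshold to $0$.
\end{proof}

\section{The cohomology ring}\label{secRing}

In this section and the next, $X=X(J_+,J_-)$ and the coefficients are real. For $I\subset[n]$ put $\PT_I=\bigcup_{i\in I}\PT_i$.

\begin{con}
Let $\ttt=\{x\in\Ro^n\mid\sum x_k=0\}$ and $V=\ttt^*=H^1(\T)$. Let $V_\pm\subset V$ be the annihilator of the Lie algebra of $\T_\pm$, and let $V_0=V_+\cap V_-$. Since $J_+$ and $J_-$ are disjoint, $V_++V_-=V$. Let $E=H^1(T^n)$, with the basis $e_i=\frac1{2\pi}d\arg t_i$, and put $e=\sum e_i$.

The algebra $\Lambda=\Lambda(V\oplus E)$ of constant forms on $\T\times T^n$ is bigraded by $\Lambda^{p,q}=\Lambda^pV\otimes\Lambda^qE$. It contains the bigraded subalgebra
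\[
\Ca=\Lambda(V_0\oplus E)+e\,\Lambda(V_+\oplus E)+e\,\Lambda(V_-\oplus E).
\]
Let $\A$ consist of the forms $\alpha=\sum_{I\subset[n]}\alpha_Ie_I$ on $Z$, where $e_I=\bigwedge_{i\in I}e_i$, such that
\begin{enumerate}
\item $\alpha_I$ is a smooth form on $[0,1]\times\T$ vanishing near $\{0\}\times\PT_I$;
\item near $s=1$ the form $\alpha$ equals a constant form $\dd\alpha\in\Ca$.
\end{enumerate}
This is a differential algebra, bigraded by $(\deg\alpha_I,|I|)$. Let $\A_0$ be the kernel of $\dd\colon\A\to\Ca$. Fix a smooth function $\chi(s)$ equal to $0$ near $0$ and to $1$ near $1$.
\end{con}

\begin{thm}\label{thmRing}
The graded algebra $H^*(X)$ is isomorphic to $H^*(\A)$. In particular, it has a multiplicative bigrading.
\end{thm}

\begin{proof}
The fibre of $Z\to X$ over a point $x$ is an orbit of a torus $G_x$ of translations, and $G_y\subset G_x$ for $y$ near $x$. Call a form on $Z$ \emph{admissible} if near each fibre it is pulled back from the manifold $Z/G_x$. Admissible forms give a complex of sheaves on $X$. The Poincar\'e lemma holds in its stalks, and bump functions on the manifolds $Z/G_x$ provide partitions of unity. So the algebra $\Da$ of admissible forms computes the ring $H^*(X)$.

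Let $\Da_0\subset\Da$ consist of the forms vanishing near $s=1$. Its $T^n$-invariant part is $\A_0$, so $\A_0\subset\Da_0$ is a quasi-isomorphism by averaging. The complex $\Da/\Da_0$ computes the cohomology of the image of $\{s=1\}$ in $X$. This image is
\[
(\T/\T_J)\times T\times\Sigma(\T_+\sqcup\T_-).
\]
The reduced cohomology of the suspension pulls back isomorphically to $e\,H^*(\T_+)+e\,H^*(\T_-)$. So $H^*(\Da/\Da_0)$ maps isomorphically onto $\Ca\subset\Lambda$.

Write $w=e^{2\pi\ii\theta}$, so that $e=d\theta$. Choose odd $1$-periodic functions $f_\pm(\theta)$ such that $1+f_+'$ is supported in $\{\re w<0\}$ and $1+f_-'$ is supported in $\{\re w>0\}$. Let $E'$ be the span of $e_1,\ldots,e_{n-1}$. Decompose each $z\in\Ca$, linearly in $z$ and preserving degrees, as
\[
z=z_0+ez_++ez_-,\qquad z_0\in\Lambda(V_0\oplus E'),\quad z_\pm\in\Lambda(V_\pm\oplus E').
\]
For $\alpha\in\A$ with $\dd\alpha=z$ put $\gamma(\alpha)=\chi\,(f_+z_++f_-z_-)$ and $\Psi\alpha=\alpha+d\gamma(\alpha)$. Near $s=1$ we have
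\[
\Psi\alpha=z_0+(1+f_+')ez_++(1+f_-')ez_-,
\]
which is admissible and cohomologous to $z$. Thus $\Psi\colon\A\to\Da$ is a chain map. It is a quasi-isomorphism by the five lemma.

It remains to check products. For cocycles $\alpha,\alpha'$ we have $\Psi\alpha\,\Psi\alpha'-\Psi(\alpha\alpha')=d\zeta$, where
\[
\zeta=\gamma(\alpha)\Psi\alpha'+(-1)^{\deg\alpha}\alpha\,\gamma(\alpha')-\gamma(\alpha\alpha').
\]
The form $\zeta$ vanishes near $s=0$. Near $s=1$ it equals $A(\theta)+eA_1(\theta)$, with odd periodic functions $A,A_1$ taking values in $\Lambda(V\oplus E')$. The mean of $A_1$ is zero, so we can remove the second term by subtracting $d(\chi\int_0^\theta A_1)$.

Near $s=1$ the admissible form $d\zeta$ equals $eA'(\theta)$. Hence $A'$ takes values in $\Lambda(V_-\oplus E')$ near $[-\frac14,\frac14]$, and in $\Lambda(V_+\oplus E')$ near $[\frac14,\frac34]$. The same holds for $A$, because $A(0)=A(\frac12)=0$. So $\zeta$ is now admissible, and $\Psi$ is multiplicative in cohomology.
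\end{proof}

Write $H^{p,q}=H^{p,q}(\A)$. For $z\in\Lambda^{p-1,q}$ put $\delta z=[d\chi\wedge z]\in H^{p,q}$. This class does not depend on $\chi$. Taking $d\chi$ supported close to $s=1$, we get
\begin{equation}\label{eqModule}
u\cdot\delta z=\pm\,\delta(\dd u\wedge z)\quad\text{for homogeneous }u\in H^*(\A).
\end{equation}

The next statement is a bigraded form of the additive calculation in \cite[Sec.~9]{Ay}.

\begin{prop}\label{propGroups}
For $p>q$ the map $\dd\colon H^{p,q}\to\Ca^{p,q}$ is an isomorphism. For $p<q$ the map $\delta$ induces an isomorphism $\Lambda^{p-1,q}/\Ca^{p-1,q}\to H^{p,q}$. For $p=q$ there is an exact sequence
\begin{equation}\label{eqDiag}
0\to\Ca^{p-1,p}\xrightarrow{\ \rho\ }\bigoplus_{|I|=p}H^{p-1}(\PT_I)\to H^{p,p}\xrightarrow{\ \dd\ }\Ca^{p,p}\to0,
\end{equation}
where $\rho$ restricts the coefficient of $e_I$ to $\PT_I$.
\end{prop}

\begin{proof}
The pair $([0,1]\times\T,\{1\}\times\T)$ is acyclic. So the sequence of a triple gives
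\begin{equation}\label{eqAzero}
H^{p,q}(\A_0)\cong\bigoplus_{|I|=q}H^{p-1}(\PT_I).
\end{equation}
Explicitly, take a primitive of $\alpha_I$ which vanishes near $s=1$, and restrict it to $\{0\}\times\PT_I$. The connecting map of $0\to\A_0\to\A\to\Ca\to0$ becomes $-\rho$.

The set $\PT_I$ deformation retracts onto the subcomplex of the dual decomposition spanned by the vertices in $I$. So $H^j(\PT_I)=0$ for $j\geqslant|I|$. Its complement retracts onto the subcomplex spanned by the other vertices. Hence $H^j(\T,\PT_I)\cong H_{n-1-j}(\T\setminus\PT_I)=0$ for $j<|I|$. Thus $H^j(\T)\to H^j(\PT_I)$ is bijective for $j\leqslant|I|-2$ and injective for $j=|I|-1$. The long exact sequence now gives all three claims.
\end{proof}

The tiles are connected and $\Ca^{0,q}=\Lambda^{0,q}$. It follows that $H^{0,q}=H^{1,q+1}=0$ for $q\geqslant1$, that $\dd$ is injective in degrees at most $3$, and that
\[
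H^1=V_0,\qquad H^2=\Lambda^2V_0\oplus U,\qquad U=H^{1,1}=V_0\otimes E+V\otimes e.
\]

\begin{ex}
In the manifold case $\dim H^2=\binom{n-3}2+(n-1)(n-2)$. For $n=3,4,5,6$ this gives $2,6,13,23$, in agreement with the table in \cite[Sec.~9]{Ay}.
\end{ex}

\section{Cohomological rigidity}\label{secRigid}

In this section we prove the implication (4)$\Rightarrow$(1) of Theorem \ref{thmMain}. Quadratic relations in the ring will give the blocks, and products of degree $7$ will give the colours.

Let $\Na\subset H^2$ be the span of the classes annihilated by some nonzero element of $H^1$. In an exterior algebra, a nonzero vector annihilates exactly its multiples. Therefore
\[
\Na=\Lambda^2V_0\oplus(V_0\otimes E),\qquad H^2/\Na=\bV:=V/V_0.
\]
The space $\bV$ is dual to the Lie algebra $\ttt_J$ of $\T_J$, and it has the basis $d\omega_k$, $k\in J$. For a block $\Delta$ let $\bV_\Delta$ be spanned by the $d\omega_k$ corresponding to the edges of $\Delta$. The subspace $\bV_\pm=V_\pm/V_0$ is spanned by the $d\omega_k$ with $k\in J_\mp$.

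\begin{prop}\label{propQuadrics}
The kernel of the multiplication map $S^2(H^2/\Na)\to H^4/(\Na\cdot H^2)$ is spanned by the restrictions to $\ttt_J$ of the quadratic forms $\sum_{k\in\Delta}x_k^2$, where $\Delta$ runs over the blocks.
\end{prop}

\begin{proof}
By the bigrading, this kernel is the image in $S^2\bV$ of the space of those $\kappa\in S^2U$ whose product in $H^{2,2}$ is zero. We have
\[
S^2U\subset S^2(V\otimes E)=(S^2V\otimes S^2E)\oplus(\Lambda^2V\otimes\Lambda^2E).
\]
Applying $\dd$ to the product gives a nonzero multiple of the second component. So we only need to consider
\[
\kappa=\sum_{i,j}\kappa_{ij}\otimes e_i\otimes e_j,\qquad\kappa_{ij}=\kappa_{ji}\in S^2V.
\]
The annihilator of $U$ is $\ttt_J\otimes e^\perp$. Hence such $\kappa$ lies in $S^2U$ exactly when all the $\kappa_{ij}$ are congruent modulo $S^2V_0$. Its image in $S^2\bV$ is their common restriction to $\ttt_J$.

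We compute the product of $\kappa$ in the second term of \eqref{eqDiag}. Let $i<j$. By the Mayer--Vietoris sequence, $H^1(\PT_i\cup\PT_j)$ is the space of functions on $\{S\subset[n]\mid|S|=j-i\}$ modulo constants. The function attached to a closed form is its primitive on $\PT_j$ minus its primitive on $\PT_i$, evaluated on $\mathcal F_S$.

Let $o_i$ be the centre of $\Pe+i\one$. For $v\in V$ choose, linearly in $v$, a function $\ell_i$ on $[0,1]\times\T$ which vanishes near $s=1$ and equals $v(x-o_i)$ near $\{0\}\times\PT_i$. Here $x$ is the lift of $\xi$ close to $\Pe+i\one$. By \eqref{eqLifts}, on $\{0\}\times\mathcal F_S$ we have
\[
\ell_j-\ell_i=v(\alpha_S),\qquad\alpha_S=n\one_S-|S|\one.
\]
So the restriction of $v$ to $\PT_i\cup\PT_j$ is the function $S\mapsto v(\alpha_S)$.

Put $v^{(i)}=v-d\ell_i$. A class $\sum u_ie_i\in U$ is represented by the form $\sum u_i^{(i)}e_i$. A summand $v\otimes v$ of $\kappa_{ij}=\kappa_{ji}$ thus contributes $-2v^{(i)}v^{(j)}e_ie_j$ to the product. We have
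\[
v^{(i)}v^{(j)}=d\bigl((\ell_j-\ell_i)v^{(j)}\bigr).
\]
At $s=0$ this primitive vanishes on $\PT_j$ and equals $-\frac12d(\ell_j-\ell_i)^2$ on $\PT_i$. Under \eqref{eqAzero} it gives the function $\frac12v(\alpha_S)^2$. Squares span $S^2V$, so the product of $\kappa$ is represented by the functions $S\mapsto-\kappa_{ij}(\alpha_S)$.

Now $\Ca^{1,2}=V_0\otimes\Lambda^2E+V\otimes(e\wedge E)$. Hence, by \eqref{eqDiag}, the product vanishes if and only if there are $r_{ij}\in V$, $i<j$, such that
\begin{gather}
\kappa_{ij}(\alpha_S)-r_{ij}(\alpha_S)\text{ is the same for all $S$ with }|S|=j-i,\label{eqAffine}\\
r_{ij}+r_{jl}\equiv r_{il}\pmod{V_0}\quad\text{for }i<j<l.\label{eqCocycle}
\end{gather}
Condition \eqref{eqAffine} determines $r_{ij}$ uniquely. For a diagonal form $\kappa_{ij}=\sum d_kx_k^2$, direct substitution shows that it holds with
\begin{equation}\label{eqDiagonal}
r_{ij}=\bigl(n-2(j-i)\bigr)\,\widetilde d,\qquad\widetilde d=\sum d_kx_k.
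\end{equation}
We have $\widetilde d\in V_0$ exactly when $d$ is constant on the blocks. For such $d$, taking all $\kappa_{ij}$ equal to $\sum d_kx_k^2$ gives a relation. This proves one inclusion.

Conversely, suppose that \eqref{eqAffine} and \eqref{eqCocycle} hold. Write $\kappa_{13}=\sum\kappa^{kl}x_kx_l$, with a symmetric matrix whose rows sum to zero. Then $\kappa_{13}(\alpha_{\{k,l\}})=n^2(\kappa^{kk}+\kappa^{ll}+2\kappa^{kl})$. So \eqref{eqAffine} gives numbers $z_k$ with $\kappa^{kl}=z_k+z_l$ for $k\neq l$. The form $\sum_{k,l}(z_k+z_l)x_kx_l$ vanishes on $\ttt$. Hence $\kappa_{13}=\sum d_kx_k^2$ for some $d$.

The forms $\kappa_{12}$ and $\kappa_{23}$ differ from $\kappa_{13}$ by elements of $S^2V_0$. The value of such an element at $\alpha_{\{k\}}$ depends only on the block of $k$. So it changes $r_{12}$ or $r_{23}$ only by an element of $V_0$. By \eqref{eqDiagonal},
\[
r_{12}+r_{23}-r_{13}\equiv\bigl(2(n-2)-(n-4)\bigr)\widetilde d=n\widetilde d\pmod{V_0}.
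\]
Now \eqref{eqCocycle} shows that $d$ is constant on the blocks.
\end{proof}

Let $\bH$ be the quotient of $H^*(X)$ by the ideal generated by $H^1$ and $\Na$. It is bigraded, and $\bH^2=\bV=\bV_+\oplus\bV_-$.

\begin{prop}\label{propRank}
Let $0\neq v\in\bV$. Multiplication by $v$ from $\bH^5$ to $\bH^7$ has rank $\binom{n-1}3(\dim\bV-k_v)$, where $k_v=\dim\bV_\pm$ if $v\in\bV_\pm$, and $k_v=1$ otherwise.
\end{prop}

\begin{proof}
Lift $v$ to $V$; its class is represented by $ve\in U$. Let $p>q$. Since $e\wedge e=0$, we have $ve\cdot\Ca^{p,q}=ve\cdot(\Lambda^pV_0\otimes\Lambda^qE)$. The space $\Lambda^pV_0\otimes\Lambda^qE$ is spanned by products of elements of $H^1$ and $\Na$. So, by Proposition \ref{propGroups}, $v$ annihilates $\bH^{p,q}$.

The only other component of degree $5$ is $H^{2,3}=\delta\Lambda^{1,3}$. By \eqref{eqModule}, the ideal meets $H^{3,4}$ in $\delta(V_0\wedge\Lambda^{1,4})$. Hence
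\[
\bH^{3,4}=\bigl(\Lambda^2\bV\otimes\Lambda^4E\bigr)\big/\bigl((\Lambda^2\bV_+\oplus\Lambda^2\bV_-)\otimes e\,\Lambda^3E\bigr).
\]
Again by \eqref{eqModule}, the image of multiplication by $v=v_++v_-$ is the tensor product of $e\,\Lambda^3E$ and the image of the map
\[
\bV\to\bV_+\otimes\bV_-,\qquad u\mapsto v_+\otimes u_--u_+\otimes v_-.
\]
The first factor has dimension $\binom{n-1}3$. The kernel of the map is $\bV_\pm$ if $v\in\bV_\pm$, and $\Ro v$ otherwise.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmMain}]
An isomorphism of cohomology algebras preserves $\Na$. So it induces an isomorphism of the spaces $\bV$, which respects the kernel in Proposition \ref{propQuadrics} and the ranks in Proposition \ref{propRank}.

Define the support of $\kappa\in S^2\bV$ as the least subspace whose symmetric square contains $\kappa$. The restriction of $\sum_\Delta d_\Delta\sum_{k\in\Delta}x_k^2$ has the support $\bigoplus_{d_\Delta\neq0}\bV_\Delta$. So the spaces $\bV_\Delta$ with $|\Delta|\geqslant2$ are the minimal supports of nonzero elements of the kernel, and the isomorphism matches them. Since $\dim\bV_\Delta=|\Delta|-1$, the two gap graphs have the same block sizes. If $n_+=n_-=1$, the graphs are therefore equivalent.

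Otherwise $n\geqslant4$. By Proposition \ref{propRank}, the set where the rank is not maximal is the union of those $\bV_\pm$ which have dimension at least $2$. So the isomorphism takes one of the spaces $\bV_\pm$ for $\lambda$ onto one of the spaces $\bV_\pm$ for $\mu$. The dimension of $\bV_\Delta\cap\bV_\pm$ is the number of edges of colour $\mp$ in $\Delta$. Thus, possibly after changing all the colours, matched blocks have equally many edges of each colour. These two numbers determine an alternating path up to isomorphism.
\end{proof}

\section{Smooth structure}\label{secSmooth}

In this section we prove Theorem \ref{thmSmooth}. We use Zak phases near $B=0$ and the coordinates $y_k$ elsewhere, so we first compare the two. Put $\vartheta_k=\frac n{2\pi}\arg y_k\in\Ro/n\Zo$.

\begin{lem}\label{lemIsotopy}
Let $\beta>0$, and let $O$ be the set of open gaps on $\Iso(P,\beta)$. The diffeomorphisms $\omega_O=(\omega_k)_{k\in O}$ and $\vartheta_O=(\vartheta_k)_{k\in O}$ are smoothly isotopic.
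\end{lem}

\begin{proof}
We use induction on $|O|$; the case $O=\varnothing$ is trivial. In the coordinates $\vartheta_O$, the map $\omega_O$ is a self-diffeomorphism of a torus. It depends smoothly on the positive radii $|y_k|$, $k\in O$, so its isotopy class does not depend on them.

Fix $k\in O$ and put $O'=O\setminus\{k\}$. The map $(\vartheta_k,\omega_{O'})$ depends smoothly on $|y_k|\geqslant0$. For $|y_k|=0$ it is a diffeomorphism isotopic to the identity, by induction. The same is then true for small $|y_k|>0$.

The difference $\omega_k-\vartheta_k$ is null-homotopic, so it lifts to a real function. The Jacobian of $(\vartheta_k+u(\omega_k-\vartheta_k),\omega_{O'})$ is affine in $u\in[0,1]$. It is positive at both ends, where the map is a diffeomorphism of degree $1$. So all these maps are coverings of degree $1$, and they form an isotopy.
\end{proof}

Let $W$ be given by \eqref{eqW}, and let $Y=\{L(p,t)\mid p\in W,\ t\in T^n\}$. This is a smooth $T^n$-manifold, and $(\xi,t)$ identifies its boundary with $\T\times T^n$. A tilde will mark the objects attached to a second spectrum $\mu$.

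\begin{lem}\label{lemInner}
For every $\sigma\in S_n$ there is a $T^n$-equivariant diffeomorphism $Y\to\widetilde Y$ which equals $(\xi,t)\mapsto(\sigma\xi,t)$ on the boundary.
\end{lem}

\begin{proof}
By Theorem \ref{thmZak}, the map $(\xi,\beta)\colon W\to\T\times[0,\eps]$ is a homeomorphism, and a diffeomorphism outside $Q^0$. By Lemma \ref{lemZero}, $\xi$ is also a submersion along $Q^0$, and its fibres are transverse to all facets. Let $-s$ be the length of the part of a fibre between a point and $\{\beta=\eps\}$. Then $(\xi,s)$ identifies $W$ with a region $\{f(\xi)\leqslant s\leqslant0\}$. Here $f$ is negative, continuous, and smooth on each tile. In the same way $(\sigma^{-1}\xi,s)$ identifies $\widetilde W$ with $\{\widetilde f(\xi)\leqslant s\leqslant0\}$.

We construct a smooth function $\Phi$ on $W$ such that $\dd_s\Phi>0$, $\Phi=\widetilde f(\xi)$ on $Q^0$, and $\Phi=0$ for $s=0$. Near an interior point of a facet $Q_i$ take $\widetilde f+s-f$. Near a point lying on several facets take any smooth extension of $\widetilde f(\xi)$ from $Q^0$. One exists by inclusion--exclusion, since $\widetilde f(\xi)$ is smooth on each facet. The map $(\xi,\Phi)$ sends each facet through this point diffeomorphically to a facet of $\widetilde W$. So its differential takes the tangent cone of $W$ isomorphically onto that of $\widetilde W$. The vector $\dd_s$ points into both cones, and therefore $\dd_s\Phi>0$.

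A partition of unity on $\T$ combines these local functions into a function $\Phi_0$ with the same properties near $Q^0$. Choose a nonincreasing cutoff $\chi_0(\beta)$, equal to $1$ near $Q^0$ and supported where $\Phi_0$ is defined and negative. Take $\eta>0$ so small that $\Phi_0<\eta s$ on its support. Then $\Phi=\chi_0\Phi_0+(1-\chi_0)\eta s$ is as required.

The map $\Xi=(\xi,\Phi)$ is a diffeomorphism $W\to\widetilde W$ which covers $\sigma$ and takes $Q_i$ to $\widetilde Q_i$. Hence $c_i\circ\Xi=u_ic_i$ with smooth positive functions $u_i$. It lifts to the diffeomorphism $a_i\mapsto a_i\circ\Xi$, $b_i\mapsto\sqrt{u_i}\,b_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSmooth}]
Suppose that the gap graphs are equivalent. Let $J_+=\{k\}$, $J_-=\{l\}$, $\widetilde J_+=\{k'\}$, $\widetilde J_-=\{l'\}$. A graph with two edges has an automorphism exchanging them, so there is an isomorphism $\sigma$ which preserves the colours.

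The spectra with given $k,l$ form a convex set in the coordinates of Proposition \ref{propDavis}. They are regular values of a proper invariant map. By the equivariant Ehresmann theorem we may assume that $M=m=1$ for both spectra. Fix $0<\eps<1/4$, and cut $\Xn$ into the parts $X^{\leqslant}$ and $X^{\geqslant}$ where $|B|\leqslant\eps$ and $|B|\geqslant\eps$.

For $u\in[0,1]$ consider the set $\{L\mid P_p=F+2u\re B,\ |B|\leqslant\eps\}$. All gaps are open on it. By Lemma \ref{lemRegular}(1) and Proposition \ref{propKK}, these sets form a smooth family of compact $T$-manifolds. The family of their boundaries is trivialized by $(\xi,t)$. Extending this trivialization, we get an equivariant diffeomorphism $X^{\leqslant}\cong Y$ which preserves $(\xi,t)$ on the boundary.

Let $\vartheta\in\T$ be the point whose $\omega$-coordinates are the $\vartheta_j$, and use $(\vartheta,t)$ as coordinates on $\dd X^{\geqslant}$. The gluing map $\dd Y\to\dd X^{\geqslant}$ preserves $t$. For fixed $t$ it is the map $\vartheta\circ\xi^{-1}$ of the level set $\Iso(F+2\eps\re w,\eps)$. Shrinking the term $2\eps\re w$ to zero and applying Lemma \ref{lemIsotopy}, we obtain an equivariant isotopy from the gluing map to the identity. So $\Xn$ is equivariantly diffeomorphic to $Y\cup_{\mathrm{id}}X^{\geqslant}$, and likewise for $\mu$.

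In view of Lemma \ref{lemInner}, it remains to show that $(\beta,\vartheta,t)\mapsto(\beta,\sigma\vartheta,t)$ extends to a diffeomorphism $X^{\geqslant}\to\widetilde X^{\geqslant}$. The affine automorphism $\sigma$ of $\T$ takes the $k$-th and $l$-th coordinate circles to the $k'$-th and $l'$-th. Therefore
\[
\widetilde\vartheta_{k'}=\pm\vartheta_k+\cdots,\qquad\widetilde\vartheta_{l'}=\pm\vartheta_l+\cdots,
\]
where the dots, and all the other $\widetilde\vartheta_j$, involve only the $\vartheta_j$ with $j\neq k,l$. By \eqref{eqX} we have $|\widetilde y_{k'}|=|y_k|$ and $|\widetilde y_{l'}|=|y_l|$, while the other $y_j$ and $\widetilde y_j$ never vanish. So $\widetilde y_{k'}$ is $y_k$ or $\overline y_k$ multiplied by a smooth function of modulus $1$, and similarly for $\widetilde y_{l'}$. Hence the map and its inverse are smooth.
\end{proof}

\end{document}
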